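\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}
\usepackage[total={6.6in,9in}]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\bmu}{\bar\mu}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A branching particle system across the pulled,\\ semipushed and fully pushed regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a dyadic branching Brownian motion with drift $-\mu$, absorption at $0$ and branching rate $(1+W(x))/2$, started from $N$ particles. For $W=(\rho-1)\mathbf 1_{[0,1]}$ and $\rho$ fixed in the semipushed interval $(\rho_1,\rho_2)$, Tourniaire proved that the rescaled population converges to a stable continuous-state branching process. We determine the scaling limit for every $\rho\ge1$. The parameter $\rho$ may be any bounded function of $N$, so that both critical windows are covered, and $W$ may be any bounded nonnegative function of order $x^{-2}$ at infinity. In the pulled regime and throughout the pulled--pushed transition, the limit is Neveu's process and the genealogy is the Bolthausen--Sznitman coalescent, after a deterministic time change. We also settle Tourniaire's conjecture on the pulled regime. With the drift $\mu=1$ it fails for every choice of initial configurations, and it holds after an explicit correction of order $(\log N)^{-2}$ to the drift.
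\end{abstract}

\tableofcontents

\section{Introduction}

We begin with the background and an informal statement. The precise results are in Section~\ref{sec:model}. They are compared with earlier work in Section~\ref{sec:comp}, and their proof is outlined in Section~\ref{sec:over}.

\subsection{Fluctuating fronts and their three regimes}

Birzu, Hallatschek and Korolev \cite{BHK} predicted that a noisy invasion front is pulled, semipushed or fully pushed, according to the strength of cooperation in the population. Tourniaire \cite{T} proposed a branching Brownian motion (BBM) in which this prediction can be tested. The particles have drift $-\mu$ and are absorbed at $0$. They split at rate $\rho/2$ in $[0,1]$ and at rate $1/2$ elsewhere, and $\mu=\mu(\rho)$ is the critical drift. There are two thresholds, $\rho_1=1+\pi^2/4$ and $\rho_2\approx4.286$.

The main theorem of \cite{T} concerns a fixed $\rho\in(\rho_1,\rho_2)$. Started from $N$ particles, the population divided by $N$ converges on the time scale $N^{\alpha-1}$ to an $\alpha$-stable continuous-state branching process (CSBP), where $\alpha=\alpha(\rho)\in(1,2)$. Conjecture~1 of \cite{T} asserts convergence to Neveu's CSBP on the time scale $(\log N)^3$ when $\rho<\rho_1$. Conjecture~2 asserts convergence to Feller's diffusion on the time scale $N$ when $\rho>\rho_2$. We treat the whole phase diagram with one argument.

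\begin{theorem}[informal version]
Let $(\rho_N)$ be any bounded sequence in $[1,\infty)$ such that $\alpha=\alpha(\rho_N)$ has a limit $\ba$. After a deterministic change of time and normalisation, the population converges to an $(\ba\wedge2)$-stable CSBP. The time scale is of order
\begin{equation}\label{TN}
T_N=N^{(\alpha\wedge2)-1}\,\frac{|\alpha-2|+1/\log N}{(\alpha-1+1/\log N)^3}.
\end{equation}
\end{theorem}

\subsection{Continuous-state branching processes}

The CSBP $\Xi$ with branching mechanism $\Psi$ is the Markov process such that
\begin{equation}\label{csbp}
\E\big[e^{-\theta\Xi(s)}\,\big|\,\Xi(0)=z\big]=e^{-zU_s(\theta)},\qquad \partial_sU_s(\theta)=-\Psi(U_s(\theta)),\qquad U_0(\theta)=\theta .
\end{equation}
As in \cite{T}, we call it $\alpha$-stable if, up to a linear term, $\Psi(q)$ is a positive multiple of $q^\alpha$ when $\alpha\in(1,2]$, or of $q\log q$ when $\alpha=1$. For these mechanisms the differential equation in \eqref{csbp} has a unique nonnegative solution for every $\theta\ge0$. The case $\alpha=2$ is Feller's diffusion. The case $\alpha=1$ is Neveu's CSBP, which stays in $(0,\infty)$. If $\Psi(q)=q\log q+cq$, then $U_s(\theta)=U_s(1)\,\theta^{e^{-s}}$.

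The Bolthausen--Sznitman coalescent \cite{BS,Pit} is a Markov process on the partitions of a finite set. Consider a partition with $k$ blocks and a given coarsening of it, whose $k'$ blocks are unions of $i_1,\dots,i_{k'}$ of the original ones. The probability of passing from the first to the second in time $s$ is
\begin{equation}\label{BSz}
\frac{(k'-1)!}{(k-1)!}\,a^{k'-1}\prod_{v=1}^{k'}\ \prod_{l=1}^{i_v-1}(l-a),\qquad a=e^{-s}.
\end{equation}

\subsection{The model: assumptions and main results}\label{sec:model}

Particles move independently as Brownian motions with drift $-\mu$ and are killed at $0$. A particle at $x$ splits in two at rate $r(x)=(1+W(x))/2$. We write $\mathcal N_t$ for the set of particles alive at time $t$, $X_v(t)$ for their positions, and $N_t=|\mathcal N_t|$.

Fix $M>0$ and a bounded function $W_0$ that tends to $0$ at infinity. The measurable function $W$ may depend on $N$, subject to
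\begin{equation}\label{H}\tag{H}
0\le W\le W_0,\qquad x\int_x^\infty W(z)\,dz\le M\quad\text{for all }x>0 .
\end{equation}
Let $\lambda(L)$ be the largest Dirichlet eigenvalue of $\frac12\partial_{xx}+\frac12W$ on $(0,L)$. It increases with $L$ and lies between $-\pi^2/(2L^2)$ and $\frac12\sup W_0$. Set
\[
\beta=\lim_{L\to\infty}\sqrt{2\lambda(L)\vee0},\qquad \mu_*=\sqrt{1+\beta^2},\qquad \alpha=\frac{\mu_*+\beta}{\mu_*-\beta}.
\]
The critical drift of \cite{T} is $\mu_*$. These three numbers are bounded in $N$. We always assume that they converge, and call their limits $\bb$, $\bmu$ and $\ba$.

\begin{rem}
Assumption \eqref{H} covers all $0\le W\le M(1+x)^{-2}$. When $\beta=0$, its second part holds automatically with $M=1$. Indeed, $\int Wf^2\le\int (f')^2$ for $f(z)=(z\wedge x)(1-z/A)_+$, and one lets $A\to\infty$. Hence every pulled model with a bounded $W\ge0$ vanishing at infinity is included.
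\end{rem}

\begin{theorem}\label{th:main}
Assume \eqref{H}, let $\mu=\mu_*$, and start with $N$ particles at $1$. There are deterministic functions $t_N$ and $K_N$, with $t_N$ increasing and $t_N(0)=0$, such that the finite-dimensional distributions of
\[
\big(N_{t_N(s)}/K_N(s)\big)_{s>0}
\]
converge to those of an $(\ba\wedge2)$-stable CSBP started from $1$. For every $s>0$ we have $t_N(s)\asymp T_N$, where $T_N$ is given by \eqref{TN}.

If $\ba>1$, then $t_N$ is linear, $K_N\asymp N$ does not depend on $s$, and the branching mechanism is a multiple of $q^{\ba\wedge2}$.
\end{theorem}

The functions $t_N$ and $K_N$ are expressed through $\lambda$ and its eigenfunction in Section~\ref{sec:barrier}. Theorem~\ref{th:gen} allows other drifts and other initial configurations.

\begin{theorem}\label{th:geneal}
In the setting of Theorem~\ref{th:main}, suppose that $\ba=1$. Fix $s>0$ and sample $k$ distinct particles uniformly at time $t_N(s)$. For $s'\in[0,s]$, partition the sample according to its ancestors at time $t_N(s-s')$. The finite-dimensional distributions of this process of partitions converge to those of the Bolthausen--Sznitman coalescent.
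\end{theorem}

We now specialise to $W=(\rho-1)\mathbf 1_{[0,1]}$. By \cite{T}, $\alpha=1$ for $\rho\le\rho_1$, while $\alpha$ is strictly increasing on $[\rho_1,\infty)$ and equals $2$ at $\rho_2$. The function $\mathcal E(\zeta)=\sqrt\zeta\coth\sqrt\zeta$ is an increasing bijection from $(-\pi^2,\infty)$ onto $\R$. Put
\[
\Delta(\vartheta)=\tfrac12\big((\vartheta\vee0)^2-\mathcal E^{-1}(\vartheta)\big)>0,\qquad \Delta(-\infty)=\pi^2/2 .
\]

\begin{cor}\label{cor:step}
Let $W=(\rho-1)\mathbf 1_{[0,1]}$ and $\mu=\mu_*$, and start with $N$ particles at $1$. The following limits hold for finite-dimensional distributions.
\begin{itemize}
\item[(i)] Fix $\rho>\rho_1$. Let $T=N^{\alpha-1}$ if $\rho<\rho_2$, $T=N/\log N$ if $\rho=\rho_2$, and $T=N$ if $\rho>\rho_2$. There are $\sigma,c>0$ such that $(\sigma N_{tT}/N)_{t>0}$ converges to the CSBP with mechanism $cq^{\alpha\wedge2}$ started from $1$.
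\item[(ii)] Suppose that $\frac12(\rho_N-\rho_1)\log N\to\vartheta\in[-\infty,\infty)$. Let $\xi$ solve
\[
\xi'=-\Delta(\vartheta\xi)/\xi^2,\qquad \xi(0)=1,
\]
up to the time $t_\vartheta$ at which it vanishes. There are deterministic $\tilde K_N(t)=N^{\xi(t)+o(1)}$ such that
\[
\big(N_{t(\log N)^3}/\tilde K_N(t)\big)_{0<t<t_\vartheta}\ \Longrightarrow\ \Big(\Xi\Big(\log\frac{\xi'(t)}{\xi'(0)}\Big)\Big)_{0<t<t_\vartheta}.
\]
Here $\Xi(0)=1$ and $\Xi$ has mechanism $q\log q+a_0q$, for a universal constant $a_0$.
\end{itemize}
\end{cor}

For fixed $\rho\le\rho_1$, part (ii) gives $\xi(t)=(1-t/t_\vartheta)^{1/3}$, with $t_\vartheta=2/(3\pi^2)$ if $\rho<\rho_1$ and $t_\vartheta=8/(3\pi^2)$ if $\rho=\rho_1$. The population thus loses a power of $N$ on the time scale $(\log N)^3$. The next result shows that no initial configuration prevents a decay, but that a slightly smaller drift does.

\begin{theorem}\label{th:conj}
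Let $W=(\rho-1)\mathbf 1_{[0,1]}$ with $\rho\in[1,\rho_1]$ fixed.
\begin{itemize}
\item[(i)] Let $\mu=1$ and $0<t_1<t_2$, and take any sequence of finite, possibly random, initial configurations. If $N_{t_1(\log N)^3}/N$ is tight, then $N_{t_2(\log N)^3}/N\to0$ in probability. In particular, Conjecture~1 of \cite{T} does not hold as stated.
\item[(ii)] Let $(\chi,j)=(\pi,3)$ if $\rho<\rho_1$, and $(\chi,j)=(\pi/2,2)$ if $\rho=\rho_1$. Take
\[
\mu=\sqrt{1-\frac{\chi^2}{(\log N+j\log\log N)^2}}
\]
and start with $\lfloor N(\log N)^{2j-3}\rfloor$ particles at $1$. There are $\sigma>0$ and $c\in\R$ such that the finite-dimensional distributions of $(\sigma N_{t(\log N)^3}/N)_{t>0}$ converge to those of the CSBP with mechanism $\chi^2q\log q+cq$ started from $1$. On the same time scale, the genealogy converges, in the sense of Theorem~\ref{th:geneal}, to the Bolthausen--Sznitman coalescent run at speed $\chi^2$.
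\end{itemize}
\end{theorem}

\subsection{Comparison with earlier results}\label{sec:comp}

For $W=0$, Berestycki, Berestycki and Schweinsberg \cite{BBS} obtained Neveu's CSBP and the Bolthausen--Sznitman coalescent. Theorem~\ref{th:conj}(ii) for $\rho=1$ is their result, and the drift we use for $\rho<\rho_1$ is theirs. Still for $W=0$, Maillard and Schweinsberg \cite{MS} treated $\mu=1$. They proved that a weighted population converges to a time-changed Neveu process, and they bounded $N_t$ up to constant factors. Their bounds already exhibit the decay behind Theorem~\ref{th:conj}(i).

In the pushed regime, two papers followed \cite{T}. Both concern a fixed, compactly supported $W$. Schertzer and Tourniaire \cite{ST} proved a Kolmogorov estimate, a Yaglom law and the convergence of the genealogy for $\alpha>2$ and smooth $W$, which is the substance of Conjecture~2. Foutel-Rodier, Schertzer and Tourniaire \cite{FST} proved the convergence of the genealogy for $\alpha\in(1,2)$. For a fixed, compactly supported $W$ with $\alpha\notin\{1,2\}$, we therefore give a new proof of an essentially known limit.

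Our main contributions are the pulled regime with $W\neq0$, the transition point $\rho_1$, and the uniformity in $W$, which allows either threshold to be approached at any speed. As in \cite{BBS,MS,T}, convergence is that of finite-dimensional distributions.

For deterministic fronts, the pulled--pushed transition is studied in \cite{AHR}, and crossovers through it are computed in \cite{D,BD}. Fully pushed fronts of stochastic reaction--diffusion equations are the subject of \cite{EFHP}.

\subsection{Overview of the proof}\label{sec:over}

The proofs in \cite{BBS,MS,T} rest on moment estimates for the particles below a barrier $L$. We keep the barrier, and let it move as in \cite{K,MS}, but we work with McKean's equation \cite{McK} for the Laplace functional. Its solution $u$ is a front located near $L$. This picture was used heuristically by Derrida and Simon \cite{DS} for $W=0$.

We follow a single number $q(t)$, the projection of $u(t,\cdot)$ on the principal eigenfunction of the interval $(0,L)$. Its derivative is given exactly by a boundary flux, a quadratic term, and terms due to the drift and the motion of the barrier. It is enough to know $u$ up to a factor $1+o(1)$ in order to evaluate them.

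Two facts give this precision. First, the linear semigroup relaxes in a time of order $L^2$, uniformly in $W$, whereas $q$ changes over times of order at least $L^3$. Hence $u$ is proportional to the eigenfunction away from $L$. Second, this forces $u$ to be a specific travelling wave near $L$. In the limit, the equation for $q$ becomes \eqref{csbp}.

\subsection{Structure of the article}

Section~\ref{sec:lin} contains the linear estimates and Section~\ref{sec:waves} the facts on travelling waves. Section~\ref{sec:small} describes $u$ over times of order $L^2$. Section~\ref{sec:cv} proves a limit theorem for a general barrier. We apply it to the critical drift in Section~\ref{sec:barrier}, and we prove Theorem~\ref{th:conj} in Section~\ref{sec:pulled}.

\subsection{Some notation}

Whenever a level $L$ is under consideration, we write $y=L-x$. We assume that $L$ is large and that, for a fixed constant $C_0$,
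\begin{equation}\label{drift}
|\mu-\mu_*|\le C_0L^{-2}.
\end{equation}
Let $g=g_L$ be the positive eigenfunction associated with $\lambda=\lambda(L)$, normalised by $g'(L)=-1$. Define
\[
n=n(L)=\int_0^Lg^2,\qquad h_L=e^{-\mu y}g,\qquad \tilde h_L=\frac{e^{\mu y}g}{n},\qquad \Pi=h_L\tilde h_L=\frac{g^2}{n}.
\]
These functions are extended by $0$ beyond $L$. Up to normalisation, they are the reproductive value, the stable profile and the invariant density of the spine used in \cite{ST}. We write $\Pi[f]=\int f\,\Pi$ and $\av f_L=\int f\,\tilde h_L$, and often drop the index $L$. Finally, set
\[
K(L)=\av1_L,\qquad \Sigma(L)=\Pi[rh],\qquad \delta(L)=\frac{\mu^2-1}{2}-\lambda(L),\qquad \Phi(L)=\mu L-\frac12\log n(L).
\]
Derivatives in $L$ are taken with $W$ and $\mu$ fixed.

In Sections~\ref{sec:lin} and~\ref{sec:small}, the constants $c,C>0$, those implied by $\asymp$, and the meaning of ``$L$ large'' depend only on $W_0$, $M$ and $C_0$. The symbol $\vep_L$ stands for a quantity tending to $0$ as $L\to\infty$, with the same uniformity. In later sections, constants are only required to be independent of $N$.

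\section{BBM in an interval: the linear semigroup}\label{sec:lin}

\subsection{Spectral analysis}

Let $b=\sqrt{2\lambda\vee0}\le\beta$ and $p=b+1/L$. Let $G(y)=\sinh(by)/b$, which is read as $y$ when $b=0$. We use the following elementary facts without further mention: $G(y)/y$ is nondecreasing, $e^{-by}G(y)/y$ is nonincreasing, and
\[
G(y)\asymp\frac{e^{by}}{b+1/y},\qquad \int_0^yG^2\asymp\frac{G(y)^2}{b+1/y}.
\]

\begin{lemma}\label{lem:omega}
The function $\omega(x)=g(x)/G(y)$ is nondecreasing, and $c(1\wedge px)\le\omega(x)\le1$ on $(0,L)$.
\end{lemma}

\begin{proof}
We have $g''=(b^2-V)g$, where $V=W+b^2-2\lambda$ satisfies $0\le V\le W+\pi^2/L^2$. Hence $\omega'(x)G(y)^2=\int_x^LV(z)g(z)G(L-z)\,dz\ge0$. Moreover $\omega(L-)=1$.

Variation of constants gives $g(x)=G(y)-\int_x^LG(z-x)V(z)g(z)\,dz$. We also have
\[
\frac{G(z-x)G(L-z)}{G(y)}=\frac1{b\coth(b(z-x))+b\coth(b(L-z))}\le y\wedge\frac1b .
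\]
With $M'=M+\pi^2$, it follows from \eqref{H} that $1-\omega(x)\le M'(y\wedge b^{-1})/x$. Thus $\omega(x_1)\ge1/2$ at
\[
x_1=\frac{2M'}{b}\wedge\frac{2M'L}{2M'+1}\le\frac Cp .
\]
It remains to consider $x\le x_1$. The ratio $g(x)/G(x)$ is nonincreasing, since $(g'G-gG')'=-VgG$. As $bx_1\le C$, this gives $g(x)\ge c\,g(x_1)\,x/x_1$. As $L-x_1\ge cL$, we also have $G(y)\le G(L)\le CG(L-x_1)$. Therefore $\omega(x)\ge cx/x_1$.
\end{proof}

Define
\[
F(x)=\int_0^x\Pi,\qquad I(x)=\int_0^x\frac{F}{g^2}.
\]

\begin{cor}\label{cor:est}
The following bounds hold.
\begin{itemize}
\item[(i)] $n\asymp p^{-3}e^{2bL}$. In particular, $n\ge cL^3$.
\item[(ii)] $F\le C\omega^2$, $F(L/2)\ge c$ and $F(1/L)\ge cL^{-6}$.
\item[(iii)] $\Pi(x)\le Cy^2/L^3$ for $y\le L/2$, and $\Pi[1/y]\le C/L$.
\item[(iv)] $I(x)\le Cy/G(y)^2\le C/y$, $\Pi[I]\le CL^2/n$ and $\Pi[I/y]\le CL/n$.
\item[(v)] $\int_0^LF(1-F)/\Pi\le CL/p\le CL^2$.
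\end{itemize}
\end{cor}

\begin{proof}
Since $\omega\ge c$ on $[1/(2p),L]$, we have $n\asymp\int_0^LG^2$, which is (i). The monotonicity of $\omega$ then gives $F\le C\omega^2$. Next, $\int_{L/2}^Lg^2\le LG(L/2)^2\le C\int_{L/4}^{L/2}g^2$. Also $\int_0^{1/L}g^2\ge cL^{-5}G(L)^2$, while $n\le LG(L)^2$. This proves (ii).

For $y\le L/2$ we have $\Pi(x)\le y^2e^{bL}/n\le Cy^2p^3e^{-bL}\le Cy^2/L^3$, and (iii) follows. By (ii), $I(x)\le C\int_y^\infty G^{-2}\le Cy/G(y)^2$. So $g^2I\le Cy$, which gives (iv). Finally, $F(1-F)/\Pi\le CG(y)^{-2}\int_0^yG^2\le C/p$.
\end{proof}

\begin{lemma}[Dependence on $L$]\label{lem:dL}
The quantities $\lambda$, $g$ and $n$ are continuously differentiable in $L$. There is a number $c_L=\beta+\vep_L$ such that
\[
\lambda'=\frac1{2n},\qquad \partial_Lg=(I+c_L)g,\qquad \frac{n'}{2n}=c_L+\Pi[I]=\beta+\vep_L .
\]
Moreover, $(gI)(L-)=1$. Along any sequence for which $L\to\infty$ and $\beta\to\bb$, the function $y\mapsto g(L-y)$ converges locally uniformly to $\bar G(y):=\sinh(\bb y)/\bb$.
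\end{lemma}

\begin{proof}
Let $f(x,\lambda)$ solve $f''=(2\lambda-W)f$ with $f(0)=0$ and $f'(0)=1$. At $(L,\lambda(L))$, the Wronskian identity gives $-f'\,\partial_\lambda f=2\int_0^Lf^2\ne0$. So $\lambda$ is $C^1$ by the implicit function theorem. The map $L\mapsto f'(L,\lambda(L))$ is $C^1$ as well, because $f''$ tends to $0$ at each zero of $f$. Hence $g$ is $C^1$ in $L$.

The function $\dot g=\partial_Lg$ satisfies
\[
\dot g''=(2\lambda-W)\dot g+2\lambda'g,\qquad \dot g(0)=0,\qquad \dot g(L)=1,\qquad \dot g'(L)=0 .
\]
Therefore $\dot g'g-\dot gg'=2\lambda'nF$. At $x=L$ this reads $2\lambda'n=1$. It follows that $(\dot g/g)'=I'$, so $\dot g=(I+c_L)g$ for some $c_L$. The value of $(gI)(L-)$ and the formula for $n'=2\int g\dot g$ follow.

By Corollary~\ref{cor:est}(i), $\lambda'\le C/L^3$. Consequently
\begin{equation}\label{delta}
0<\tfrac12\beta^2-\lambda\le CL^{-2},\qquad 0\le\beta-b\le C/L,\qquad |\delta|\le CL^{-2}.
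\end{equation}
Take a sequence with $L\to\infty$ and $\beta\to\bb$. On bounded intervals of $y$, the coefficient $2\lambda-W$ converges uniformly to $\bb^2$. Hence $g\to\bar G(y)$ and $\dot g\to\cosh(\bb y)$. For fixed $y$, Corollary~\ref{cor:est}(iv) then gives $\limsup|c_L-\bb\coth(\bb y)|\le C/y$. Letting $y\to\infty$ shows that $c_L\to\bb$. Since $\beta$ is bounded, $c_L=\beta+\vep_L$.
\end{proof}

Since $\mu_*-\beta=1/(\mu_*+\beta)$, there is a constant $\kappa>0$ such that $\mu-\beta\ge2\kappa$. Set $\psi(x)=e^{-\kappa y}(1+1/y)$. Lemma~\ref{lem:omega} and Corollary~\ref{cor:est}(iii) give
\begin{equation}\label{psi}
h\le ye^{-2\kappa y},\qquad rh\,(1+1/y)^2\le C\psi,\qquad \Pi[\psi]\le CL^{-3}.
\end{equation}
In particular, $\Sigma\le CL^{-3}$. By Jensen's inequality, $K=\Pi[1/h]\ge cL^3$.

\subsection{Heat kernel estimates}

Let $\mathcal A=\frac12\partial_{xx}+\frac12W-\lambda$, with Dirichlet conditions on $(0,L)$, and let $Q_tf=g^{-1}e^{t\mathcal A}(gf)$. This is the semigroup of the \emph{spine}, the conservative diffusion on $(0,L)$ with generator $\mathcal Gf=(g^2f')'/(2g^2)$. It is reversible with respect to $\Pi$. It preserves nonincreasing functions, as one sees by merging two copies of the diffusion when they meet. Let $k_t(x,z)$ be its kernel with respect to $\Pi$.

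\begin{lemma}\label{lem:mix}
For every $\vep>0$ there is $m_1=m_1(\vep,W_0,M)\ge1$ such that $\sup_{x,z}|k_t(x,z)-1|\le\vep$ for all $t\ge m_1L^2$.
\end{lemma}

\begin{proof}
Let $(f_i)_{i\ge1}$ be the orthonormal basis of $\mathrm L^2(\Pi)$ obtained by dividing the Dirichlet eigenfunctions by $g$. We have $\mathcal Gf_i=-\gamma_if_i$, with $0=\gamma_1<\gamma_2<\cdots$ and $f_1=1$. Each $f_i$ is bounded, and $\Pi f_i'$ vanishes at $0$ and $L$. Hence
\[
\Pi(x)f_i'(x)=-2\gamma_i\,\Pi[f_i\mathbf 1_{(0,x)}],\qquad \Pi[(f_i')^2]=2\gamma_i .
\]
By Parseval's identity, $\sum_{i\ge2}\Pi[f_i\mathbf 1_{(0,x)}]^2=F(x)(1-F(x))$. Together these give a form of the eigentime identity (see \cite{AF} for Markov chains):
\[
\sum_{i\ge2}\frac1{\gamma_i}=2\int_0^L\frac{F(1-F)}{\Pi}.
\]
By Corollary~\ref{cor:est}(v), we obtain $\gamma_iL^2\ge c(i-1)(1+bL)$.

Lemma~\ref{lem:omega} shows that
\[
\frac{\sqrt{F(1-F)}}{\Pi}\le\frac{\sqrt{xy}\,G(L)}{\omega(x)G(y)}\le\frac{CL^2e^{bL}}{\sqrt{xy}} .
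\]
For $i\ge2$ the function $f_i$ has a zero, so $\sup|f_i|\le\int|f_i'|\le C\gamma_iL^2e^{bL}$. For $t\ge m_1L^2$, it follows that
\[
|k_t-1|\le Ce^{2bL}\sum_{i\ge2}(\gamma_iL^2)^2e^{-m_1\gamma_iL^2}\le Ce^{2bL}\sum_{i\ge2}e^{-cm_1(i-1)(1+bL)}.
\]
The last expression tends to $0$ as $m_1\to\infty$, uniformly in $bL\ge0$.
\end{proof}

\subsection{The Green function}

\begin{lemma}\label{lem:green}
For all $t\ge0$ and $x\in(0,L)$, we have $\int_0^tQ_s\psi(x)\,ds\le C(tL^{-3}+1/y)$.
\end{lemma}

\begin{proof}
Let $\tilde I(x)=\int_x^L(1-F)/g^2$ and
\[
H(x)=2\int_0^Lg(z)^2\psi(z)\big(I(x\wedge z)+\tilde I(x\vee z)\big)\,dz\ \ge0 .
\]
Differentiating gives $g^2H'=2nF\,\Pi[\psi]-2\int_0^xg^2\psi$, that is, $\mathcal GH=\Pi[\psi]-\psi$. By It\^o's formula and localisation, $\int_0^tQ_s\psi\,ds\le t\,\Pi[\psi]+H$. In view of \eqref{psi}, it suffices to prove that $H\le C/y$.

Write $y'=L-z$. By Corollary~\ref{cor:est}(iv),
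\[
g(z)^2I(x\wedge z)\le C\,G(y')^2\,\frac{y\vee y'}{G(y\vee y')^2}\le\frac{C(y')^2}{y}.
\]
So the term containing $I$ is at most $C/y$.

For the other term we use $\tilde I(x\vee z)\le\tilde I(z)$. If $z\ge L/2$, parts (ii) and (v) of Corollary~\ref{cor:est} give $\tilde I(z)\le CL^2/n$. This range contributes at most $CL^2\,\Pi[\psi]\le C/L$. Since $\int g^2\tilde I=\int F(1-F)/\Pi\le CL^2$, the range $z\le L/2$ contributes at most $CL^2e^{-\kappa L/2}$.
\end{proof}

\section{Descendants of a single particle: travelling waves}\label{sec:waves}

Near the barrier, the particles behave like a BBM with constant branching rate $1/2$. We recall a classical fact (see for instance \cite{Har}). For $\bmu=\sqrt{1+\bb^2}\ge1$, there is a decreasing solution $\phi:\R\to(0,1)$ of
\[
\tfrac12\phi''+\bmu\phi'+\tfrac12\phi(1-\phi)=0,\qquad \phi(-\infty)=1,\qquad \phi(y)\sim e^{-\bmu y}\bar G(y)\quad(y\to\infty).
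\]
For $q>0$ put $\phi_q(y)=\phi\big(y-\frac{\log q}{\bmu-\bb}\big)$, so that $\phi_q(y)\sim qe^{-\bmu y}\bar G(y)$. For $q\le0$ put $\phi_q=0$.

Note that $\ba<2$ if and only if $3\bb<\bmu$. From now on, $\Psi$ denotes the function
\begin{equation}\label{Psi}
\Psi(q)=\begin{cases}
q\log q+a_0q&\text{if }\ba=1,\quad\text{where }a_0=\int_\R ye^y\phi(y)^2dy,\\[2pt]
(b_0q^{\ba}-q)/(2\bb)&\text{if }1<\ba<2,\quad\text{where }b_0=\int_\R e^{(\bmu+\bb)y}\phi(y)^2dy,\\[2pt]
q^2&\text{if }\ba\ge2 .
\end{cases}
\end{equation}

\begin{lemma}\label{lem:Psi}
If $\ba<2$, then $\int_0^\infty e^{\bmu y}\phi_q(y)^2\,\bar G(y)\,dy-\phi_q(0)=\Psi(q)$ for all $q\ge0$.
\end{lemma}

\begin{proof}
Let $q>0$ and $v=e^{\bmu y}\phi_q$. Then $v''-\bb^2v=e^{\bmu y}\phi_q^2$. Moreover, $v$ and $v'$ are $O(e^{\bmu y})$ at $-\infty$, and $v\sim q\bar G$ at $+\infty$. Integration by parts shows that the left-hand side in the statement is the limit of $v'\bar G-v\bar G'$ at $+\infty$.

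If $\bb=0$, then $v'\to\int_\R e^y\phi_q^2$, so this integral equals $q$. A change of variables then gives $yv'-v\to\int_\R ye^y\phi_q^2=q\log q+a_0q$.

If $\bb>0$, then $e^{\bb y}(v'-\bb v)\to\int_\R e^{(\bmu+\bb)y}\phi_q^2=b_0q^{\ba}$. Together with $v\sim q\bar G$, this gives $e^{-\bb y}(v'+\bb v)\to q$. The difference of these two expressions is $2\bb(v'\bar G-v\bar G')$.
\end{proof}

The next lemma uses the stopping lines of Neveu \cite{Nev}.

\begin{lemma}\label{lem:liouville}
Let $\bar u:(-\infty,0]\times\R\to[0,1]$ solve $\partial_t\bar u=\frac12\partial_{yy}\bar u+\bmu\,\partial_y\bar u+\frac12\bar u(1-\bar u)$. Suppose that $e^{\bmu y}\bar u(t,y)/\bar G(y)\to q$ as $y\to\infty$, uniformly in $t$. Then $\bar u(t,y)=\phi_q(y)$ for all $t$ and $y$.
\end{lemma}

\begin{proof}
Run a BBM with branching rate $1/2$ and drift $+\bmu$ from $y<A$, and stop each particle when it hits $A$. Since $\bmu\ge1$, all the particles are stopped within an almost surely finite time \cite{K}. Call the hitting times $\sigma_i$. McKean's martingale gives
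\[
1-\bar u(t,y)=\E\Big[\prod_i\big(1-\bar u(t-\sigma_i,A)\big)\Big],
\]
and every $\phi_{q'}$ satisfies the same identity. Given $\vep>0$, we have $\phi_{q-\vep}(A)\le\bar u(\cdot,A)\le\phi_{q+\vep}(A)$ for all large $A$. Hence $\phi_{q-\vep}(y)\le\bar u(t,y)\le\phi_{q+\vep}(y)$, and we let $\vep\to0$.
\end{proof}

\section{Convergence to the CSBP: small time steps}\label{sec:small}

\subsection{Notation and identities}

For a measurable $f:(0,\infty)\to[0,1]$, let
\[
u(t,x)=S_tf(x)=1-\E_x\Big[\prod_{v\in\mathcal N_t}\big(1-f(X_v(t))\big)\Big].
\]
The operators $S_t$ form an order-preserving semigroup, and $u$ solves
\begin{equation}\label{mck}
\partial_tu=\tfrac12\partial_{xx}u-\mu\,\partial_xu+ru(1-u),\qquad u(t,0)=0,\qquad u(0,\cdot)=f .
\end{equation}
Since $r$ is bounded, for $t>0$ the function $u$ has one time derivative and two space derivatives that are locally integrable to every power. This justifies the integrations by parts and the comparisons below.

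Fix $L$ and put $w=u/h$ on $(0,L)$, so that $\Pi[w]=\av u$. The function $v=gw=e^{\mu y}u$ solves $\partial_tv=(\mathcal A-\delta)v-ruv$, with $v(t,0)=0$ and $v(t,L)=u(t,L)\in[0,1]$. Duhamel's formula reads
\begin{equation}\label{duh}
w(t)=e^{-\delta t}Q_tw(0)+B(t)-\int_0^te^{-\delta(t-s)}Q_{t-s}\big(rh\,w(s)^2\big)\,ds,
\end{equation}
where $B$ is the contribution of the boundary value at $L$. By Lemma~\ref{lem:dL}, the function $g(I+t\lambda')$ is a nonnegative solution of $\partial_tv=\mathcal Av$ with value $1$ at $L$. Therefore
\begin{equation}\label{bdry}
0\le B(t)\le e^{|\delta|t}(I+t\lambda')\le Ce^{|\delta|t}\big(1/y+tL^{-3}\big).
\end{equation}

We next let the level vary. By Lemma~\ref{lem:dL}, $\partial_L\log\tilde h_L=\Phi'+I-\Pi[I]$ and $\Phi'=\mu-\beta+\vep_L$. Thus
\[
\partial_L\av f_L=\Phi'(L)\av f_L+\Theta_L(f),\qquad\text{where}\quad \Theta_L(f)=\av{(I-\Pi[I])f}_L .
\]
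For fixed $A$, we have $I\le C/A$ when $y\ge A$, and $I\tilde h\le Ce^{\mu A}/n$ when $y\le A$. Hence $|\Theta_L(f)|\le\vep_L(1+\av f_L)$. By Gronwall's lemma, for every fixed $D$,
\begin{equation}\label{change}
\av f_{L'}=e^{\Phi(L')-\Phi(L)}\av f_L+o(1)\qquad\text{as }L\to\infty,
\end{equation}
uniformly over $|L'-L|\le D$ and $\av f_L\le D$.

Finally, let $\ell$ be a $C^1$ function and $q(t)=\av{u(t)}_{\ell(t)}$. Integration by parts gives $\int_0^Lg\,\mathcal Av=v(L)/2$. So $q$ is continuous, locally absolutely continuous for $t>0$, and
\begin{equation}\label{ident}
q'=\big(\dot\ell\,\Phi'(\ell)-\delta(\ell)\big)q+\lambda'(\ell)\,u(t,\ell)-\av{ru^2}_\ell+\dot\ell\,\Theta_\ell(u).
\end{equation}

\subsection{Relaxation}

\begin{lemma}\label{lem:shape}
For every $\vep\in(0,1)$ there is $m$ with the following property. For every $D$ there is $C'$ such that, if $\av f_L\le D$ and $q=\av{S_{mL^2}f}_L$, then
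\[
\Big|\frac{S_tf(x)}{h_L(x)}-q\Big|\le\vep q+\frac{C'}{y}\qquad\text{for all }x\in(0,L)\text{ and }t\in[mL^2-L,\,mL^2].
\]
\end{lemma}

\begin{proof}
Take $m_1$ from Lemma~\ref{lem:mix}, and let $m=3m_1$ and $t_1=m_1L^2$. By \eqref{delta}, $|\delta|t\le C'$ for $t\le3t_1$. Dropping the last term of \eqref{duh} and using \eqref{bdry}, we get $w(t)\le C'(1+1/y)$ on $[t_1,3t_1]$. By \eqref{psi}, $rhw^2\le C'\psi$ on this interval.

Now apply \eqref{duh} from time $t_1$. Lemma~\ref{lem:green} and \eqref{bdry} give
\[
\big|w(t)-e^{-\delta(t-t_1)}Q_{t-t_1}w(t_1)\big|\le C'/y,\qquad t\in[t_1,3t_1].
\]
Integrate this bound against $\Pi$ at $t=3t_1$. Since $\Pi[1/y]\le C/L$ and $|\delta|L\le C/L$, we find that
\[
\big|q-e^{-\delta(t-t_1)}\av{u(t_1)}\big|\le C'/L,\qquad t\in[3t_1-L,3t_1].
\]
For these $t$, Lemma~\ref{lem:mix} gives $|Q_{t-t_1}w(t_1)-\av{u(t_1)}|\le\vep\av{u(t_1)}$. The three bounds prove the claim.
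\end{proof}

\subsection{The initial layer}

We call $f:(0,\infty)\to[0,1]$ \emph{$(L,D)$-admissible} if $f\le D\big(h_L+1/K(L)\big)$ on $(0,L-1]$. For such data, the nonlinear term is negligible during the relaxation.

\begin{lemma}\label{lem:layer}
For all $m$ and $D$ there is $C'$ such that every $(L,D)$-admissible $f$ satisfies
\[
\big|\av{S_tf}_L-e^{-\delta t}\av f_L\big|\le C'/L\qquad\text{for }0\le t\le mL^2 .
\]
\end{lemma}

\begin{proof}
The upper bound on $\av{S_tf}$ follows from \eqref{ident} with $\ell\equiv L$, since $\lambda'\le CL^{-3}$.

For the lower bound we may decrease $f$. By Lemma~\ref{lem:omega}, $g(x)\le Cg(x')$ for $x\le x'\le1$. So the probability densities $\Pi$ and $\tilde h/K$ are bounded by $C$ on $(0,1/2]$. Also $\tilde h\le C/n$ on $[L-1,L]$. Replacing $f$ by $f\mathbf 1_{[1/L,L-1]}$ therefore changes $\av f$ by at most $C'/L$, and we make this replacement.

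Let $f^*(x)=\sup_{x\le x'<L}f(x')/h(x')$. For $x\le x'\le L-1$ and $y'=L-x'$, Lemma~\ref{lem:omega} gives
\[
h(x)/h(x')\le(y/y')\,e^{-2\kappa(y-y')}\le C .
\]
Hence $f^*\le C'(1+1/(Kh))$, and $\Pi[f^*]\le C'$. The function $f^*$ is nonincreasing and constant on $(0,1/L]$, so $f^*\le\Pi[f^*]/F(1/L)\le C'L^6$. The function $Q_tf^*$ is nonincreasing too, so $Q_tf^*\le\Pi[f^*]/F(L/2)\le C'$ on $[L/2,L)$.

By \eqref{duh} and \eqref{bdry}, $w(t)\le C'(Q_tf^*+1/y)$ for $t\le mL^2$. Splitting the integral at $L/2$ and using \eqref{psi}, we obtain
\[
\av{ru^2}=\Pi[rhw^2]\le C'L^{13}e^{-\kappa L}+C'\,\Pi[\psi]\le C'L^{-3}.
\]
The lower bound now follows from \eqref{ident}.
\end{proof}

\section{Convergence to the CSBP}\label{sec:cv}

\subsection{Notation and result}

Let $W$ and $\mu$ depend on $N$, and assume \eqref{H}. Put $R=\lambda'$ if $\ba<2$, and $R=\Sigma$ if $\ba\ge2$. In both cases $R(L)\le CL^{-3}$.

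A \emph{barrier} with parameter $d\in\R$ is a $C^1$ function $t\mapsto L_t$, depending on $N$ and defined on an interval starting at $0$, such that
\begin{equation}\label{B}\tag{B}
L_t\to\infty,\qquad |\dot L_t|+|\mu-\mu_*|\le\frac{C_0}{L_t^2},\qquad \frac{\dot L_t\,\Phi'(L_t)+\delta(L_t)}{R(L_t)}\to d,
\end{equation}
where the limits are uniform in $t$ as $N\to\infty$. Its \emph{clock} is $\mathcal C(t)=\int_0^tR(L_{t'})\,dt'$. We let $\Xi$ and $U$ be as in \eqref{csbp} for the mechanism $\Psi_d(q)=\Psi(q)+dq$, where $\Psi$ is given by \eqref{Psi}.

\begin{theorem}\label{th:gen}
Consider a barrier, and deterministic initial positions $(x_i)$ such that
\[
\sum_ih_{L_0}(x_i)\to z\in(0,\infty),\qquad L_0-\max_ix_i\to\infty .
\]
Let $0=t_0<t_1<\dots<t_J$ depend on $N$, with $\mathcal C(t_j)\to s_j$ and $0=s_0<s_1<\dots<s_J<\infty$.
\begin{itemize}
\item[(i)] The vector $\big(N_{t_j}/K(L_{t_j})\big)_{1\le j\le J}$ converges in law to $(\Xi(s_j))_{1\le j\le J}$, where $\Xi(0)=z$.
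\item[(ii)] Suppose that $\ba=1$, and sample $k$ distinct particles uniformly at time $t_J$. Their ancestral partitions at the times $t_j$, $0\le j\le J$, converge jointly in law to the Bolthausen--Sznitman coalescent at the times $s_J-s_j$.
\end{itemize}
\end{theorem}

\subsection{The Laplace exponent}

\begin{proposition}\label{prop}
Consider a barrier and times $t_-<t_+$ with $\mathcal C(t_+)-\mathcal C(t_-)\to s\in(0,\infty)$. Let $f$ be $(L_{t_+},D)$-admissible for a fixed $D$, and suppose that $\av f_{L_{t_+}}\to\theta\ge0$. Write $L=L_{t_-}$ and $\hat f=S_{t_+-t_-}f$. Then, as $N\to\infty$:
\begin{itemize}
\item[(a)] $\av{\hat f}_L\to U_s(\theta)$, and $\hat f\le Ch_L$ on $(0,L-1]$;
\item[(b)] $\lim_{A\to\infty}\limsup_{N}\sup_{x\le L-A}|\hat f(x)/h_L(x)-U_s(\theta)|=0$;
\item[(c)] $\hat f(L-y)\to\phi_{U_s(\theta)}(y)$, locally uniformly in $y\in\R$.
\end{itemize}
\end{proposition}

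\begin{proof}
Let $\tau=t_+-t_-$. For $t\in[0,\tau]$, set $\ell(t)=L_{t_+-t}$, $u(t)=S_tf$ and $q(t)=\av{u(t)}_{\ell(t)}$. By \eqref{B},
\begin{equation}\label{rev}
\dot\ell\,\Phi'(\ell)-\delta(\ell)=-(d+o(1))R(\ell).
\end{equation}
Moreover, $\ell^3$ is Lipschitz. So for fixed $m$, the function $\ell$ varies by $O(1)$ within a time $m\ell(t)^2$ of any $t$, and the clock varies by $o(1)$. In particular, $\tau/\ell(0)^2\to\infty$.

\smallskip
\emph{Step 1: short times.} Fix $m$. For $t\le m\ell(0)^2$ we have $\delta(\ell(t))=\delta(\ell(0))+O(\ell(0)^{-3})$. Hence \eqref{rev} gives $\Phi(\ell(t))-\Phi(\ell(0))=\delta(\ell(0))t+o(1)$. By Lemma~\ref{lem:layer} and \eqref{change}, $q(t)\to\theta$ uniformly for such $t$. A diagonal argument provides $\tau_0<\tau$ such that
\[
\frac{\tau_0}{\ell(0)^2}\to\infty,\qquad \int_0^{\tau_0}R(\ell(t))\,dt\to0,\qquad \sup_{t\le\tau_0}|q(t)-\theta|\to0 .
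\]
Let $\tau_1$ be the first time at which $q$ reaches $1+\max_{s'\le s}U_{s'}(\theta)$, with $\tau_1=\tau$ if there is no such time.

\smallskip
\emph{Step 2: the profile.} Take any sequence $t=t(N)\in[\tau_0,\tau_1]$, and pass to a subsequence along which $q(t)\to\bar q$. In this step and the next, $L$ stands for $\ell(t)$. Since $L^3\le\ell(0)^3+Ct$, we have $t/L^2\to\infty$.

Fix $\vep\in(0,1)$ and take $m$ from Lemma~\ref{lem:shape}. By \eqref{change} and the definition of $\tau_1$, the sequence $\av{u(t-mL^2)}_L$ is bounded. The lemma therefore gives
\begin{equation}\label{prof}
\Big|\frac{u(t',x)}{h_L(x)}-q(t)\Big|\le\vep q(t)+\frac{C_\vep}{y},\qquad x\in(0,L),\quad t'\in[t-L,t],
\end{equation}
with $C_\vep$ independent of $N$.

By interior parabolic estimates, the functions $(t',y)\mapsto u(t+t',L-y)$ are relatively compact for locally uniform convergence on $(-\infty,0]\times\R$. Since $W_0$ vanishes at infinity, every limit point solves the equation of Lemma~\ref{lem:liouville}. It satisfies the hypothesis of that lemma with $q=\bar q$, because \eqref{prof} holds for every $\vep$. Therefore
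\begin{equation}\label{front}
u(t,L-y)\to\phi_{\bar q}(y)\qquad\text{locally uniformly in }y\in\R .
\end{equation}

\smallskip
\emph{Step 3: the derivative.} We claim that the right-hand side of \eqref{ident}, divided by $R(L)$, tends to $-\Psi_d(\bar q)$. By \eqref{rev}, its first term contributes $-d\bar q$.

For the last term, write $w=u(t)/h_L$. Then $\Theta_L(u)=\Pi[(I-\Pi[I])(w-q(t))]$. By \eqref{prof} and Corollary~\ref{cor:est},
\[
|\Theta_L(u)|\le2\vep q(t)\Pi[I]+C_\vep\big(\Pi[I/y]+\Pi[I]\,\Pi[1/y]\big)\le\frac{C\vep L^2+CC_\vep L}{n}.
\]
Since $|\dot\ell|\le C_0/L^2$ and $\vep$ is arbitrary, $\dot\ell\,\Theta_L(u)=o(\lambda'(L))$.

Suppose that $\ba<2$. The two remaining terms, divided by $R=1/(2n)$, equal
\[
u(t,L)-\int_0^L2r\,e^{\mu y}u(t,x)^2g(x)\,dx .
\]
By \eqref{prof}, the integrand is at most $C(1+y)^3e^{-(\mu-3\beta)y}$, and $\bmu>3\bb$. Dominated convergence, \eqref{front} and Lemma~\ref{lem:Psi} show that the limit is $-\Psi(\bar q)$.

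Suppose now that $\ba\ge2$. Then $\int_0^\infty e^{-\bmu y}\bar G^3=\infty$, so Fatou's lemma gives $nR=\int re^{-\mu y}g^3\to\infty$. In other words, $\lambda'=o(R)$. The flux term and the last term are thus negligible. For fixed $A$, the region $y\le A$ contributes $O(1/n)=o(R)$ both to $\av{ru^2}=\Pi[rhw^2]$ and to $R=\Pi[rh]$. Using \eqref{prof} for $y\ge A$, and letting $A\to\infty$ and then $\vep\to0$, we get $\av{ru^2}/R\to\bar q^2$. This proves the claim.

\smallskip
\emph{Step 4: conclusion.} The sequence in Step 2 was arbitrary. Hence, uniformly for almost every $t\in[\tau_0,\tau_1]$,
\[
q'(t)=-\big(\Psi_d(q(t))+o(1)\big)R(\ell(t)).
\]
Parametrise $q$ by the elapsed clock $s'=\int_0^tR(\ell)$. Step 1, the Arzel\`a--Ascoli theorem and uniqueness in \eqref{csbp} show that $q(t)-U_{s'}(\theta)\to0$ uniformly on $[0,\tau_1]$. So $\tau_1=\tau$ for large $N$, and $q(\tau)\to U_s(\theta)$. The other assertions follow from \eqref{prof} and \eqref{front} at $t=\tau$.
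\end{proof}

\subsection{The number of particles}

\begin{proof}[Proof of Theorem~\ref{th:gen}(i)]
Let $\theta_1,\dots,\theta_J\ge0$ and $K_j=K(L_{t_j})$. Starting from $\hat f_J=0$, define for $j=J,\dots,1$
\[
f_j=1-e^{-\theta_j/K_j}(1-\hat f_j),\qquad \hat f_{j-1}=S_{t_j-t_{j-1}}f_j .
\]
By the branching property,
\[
\E\Big[\exp\Big(-\sum_{j=1}^J\theta_jN_{t_j}/K_j\Big)\Big]=\prod_i\big(1-\hat f_0(x_i)\big).
\]
Set $q_J=0$ and $q_{j-1}=U_{s_j-s_{j-1}}(q_j+\theta_j)$. We have $f_j\le\hat f_j+\theta_j/K_j$ and $K_j\to\infty$. So Proposition~\ref{prop}(a) shows, by backward induction, that $f_j$ is admissible at the level $L_{t_j}$ and that $\av{f_j}_{L_{t_j}}\to q_j+\theta_j$.

By Proposition~\ref{prop}(b), $\hat f_0(x_i)=(q_0+o(1))h_{L_0}(x_i)$ uniformly in $i$. By \eqref{psi}, $\max_ih_{L_0}(x_i)\to0$. The product therefore tends to $e^{-zq_0}$, which is the joint Laplace transform of $(\Xi(s_j))_j$.
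\end{proof}

\subsection{The genealogy}

We first treat a Bernoulli sample, and then integrate over the sampling probability. Similar mixtures are used for single-type trees in \cite{Lam,Joh}.

\begin{proof}[Proof of Theorem~\ref{th:gen}(ii)]
Fix $\theta>0$ and mark each particle alive at time $t_J$ independently with probability $\eta=\theta/K(L_{t_J})$. The ancestors of the marked particles at times $t_0,\dots,t_J$ form a forest. The \emph{type} of a vertex is the isomorphism class of the subtree rooted at it. Thus there is one type at level $J$, and a type at level $j-1$ is a nonempty finite multiset of types of level $j$.

Let $f_\sigma(x)$ be the probability that a particle at $x$ at time $t_j$ is a vertex of type $\sigma$. Let $f_j=S_{t_J-t_j}\eta$ be the sum of the $f_\sigma$ over the types of level $j$. Write $\av\cdot_j$ for $\av\cdot_{L_{t_j}}$. By Proposition~\ref{prop}, $f_j$ is admissible and $\av{f_j}_j\to\theta_j:=U_{s_J-s_j}(\theta)$.

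Put $a_j=e^{-(s_j-s_{j-1})}$. Consider the Galton--Watson tree in which a vertex of level $j-1$ has offspring generating function $1-(1-\zeta)^{a_j}$. Such a vertex has $i\ge1$ children with probability $a_j\prod_{l=1}^{i-1}(l-a_j)/i!$. Let $\nu_j$ be the law of the type of a vertex of level $j$ in this tree. We claim that
\begin{equation}\label{types}
\av{f_\sigma}_j\to\theta_j\,\nu_j(\sigma)\qquad\text{for each type $\sigma$ of level $j$.}
\end{equation}

This is clear for $j=J$. Assume that it holds at level $j$. Take numbers $\zeta_\sigma\in[0,1]$, finitely many of them nonzero, and let $f^\zeta=f_j-\sum_\sigma\zeta_\sigma f_\sigma$. This function is admissible. For a type $\sigma'$ of level $j-1$, let $\zeta^{\sigma'}$ be the product of the $\zeta_\sigma$ over the multiset $\sigma'$. The branching property gives
\[
\sum_{\sigma'}\zeta^{\sigma'}f_{\sigma'}=f_{j-1}-S_{t_j-t_{j-1}}f^\zeta .
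\]
Recall that $U_{s_j-s_{j-1}}(q)$ is proportional to $q^{a_j}$. By Proposition~\ref{prop}(a),
\[
\sum_{\sigma'}\zeta^{\sigma'}\av{f_{\sigma'}}_{j-1}\to\theta_{j-1}\Big(1-\Big(1-\sum_\sigma\zeta_\sigma\nu_j(\sigma)\Big)^{a_j}\Big).
\]
These are generating functions of uniformly bounded measures, so their coefficients converge. This proves \eqref{types}.

In the last step, Proposition~\ref{prop}(b) allows us to replace $\av\cdot_0$ by the sum over the initial positions. Thus $\sum_if_0(x_i)\to z\theta_0$ and $\sum_if_\sigma(x_i)\to z\theta_0\nu_0(\sigma)$, while $\max_if_0(x_i)\to0$. The forest therefore converges in law to a Poisson number, with mean $\Lambda=z\theta_0$, of independent trees with law $\nu_0$. Note that $\Lambda$ is proportional to $\theta^{a_1\cdots a_J}$.

Let $\mathcal P=(\mathcal P_0,\dots,\mathcal P_J)$ be partitions of $\{1,\dots,k\}$, each refining the previous one, with $\mathcal P_J$ made of singletons. Let $k_j$ be the number of blocks of $\mathcal P_j$. For $v\in\mathcal P_{j-1}$, let $i_v$ be the number of blocks of $\mathcal P_j$ inside $v$. Let $P_N(\eta)$ be the probability that exactly $k$ particles are marked and that, labelled uniformly at random, they have ancestral partitions $\mathcal P$. There are $k_0!\prod_vi_v!$ planar labelled forests with partitions $\mathcal P$, so
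\[
P_N\Big(\frac{\theta}{K(L_{t_J})}\Big)\to\frac{e^{-\Lambda}\Lambda^{k_0}}{k!}\,\Gamma,\qquad\text{where}\quad \Gamma=\prod_{j=1}^J\ \prod_{v\in\mathcal P_{j-1}}\Big(a_j\prod_{l=1}^{i_v-1}(l-a_j)\Big).
\]

For every integer $i\ge k$, we have $\int_0^1k\binom ik\eta^{k-1}(1-\eta)^{i-k}d\eta=1$. Hence the probability that $N_{t_J}\ge k$ and that a uniform $k$-sample has partitions $\mathcal P$ equals $\int_0^1kP_N(\eta)\,d\eta/\eta$. By Fatou's lemma, its lower limit is at least
\[
\frac{\Gamma}{(k-1)!}\int_0^\infty e^{-\Lambda}\Lambda^{k_0}\,\frac{d\theta}\theta=\frac{(k_0-1)!}{(k-1)!}\,\frac{\Gamma}{a_1\cdots a_J}.
\]
This is the product over $j$ of the transition probabilities \eqref{BSz} from $\mathcal P_j$ to $\mathcal P_{j-1}$. These lower bounds sum to $1$ over the finitely many $\mathcal P$, so each of them is the limit.
\end{proof}

\section{The critical drift: choice of the barrier}\label{sec:barrier}

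In this section $\mu=\mu_*$, so that $\delta(L)=\int_L^\infty\lambda'$.

\subsection{Proof of Theorems \ref{th:main} and \ref{th:geneal}}

Corollary~\ref{cor:est}(i), Lemma~\ref{lem:dL} and \eqref{delta} give the first of the estimates
\begin{equation}\label{orders}
\lambda'(L)\asymp(\beta+1/L)^3e^{-2\beta L},\qquad \delta(L)\asymp(\beta+1/L)^2e^{-2\beta L},
\end{equation}
and the second follows by integration. By Lemma~\ref{lem:omega},
\[
c\le e^{(\mu-\beta)L}h_L(1)\le\frac{C}{\beta+1/L}.
\]
For large $N$ we can thus define $L_0$ as the largest solution of $Nh_{L_0}(1)=1$, and $L_0\sim\log N/(\mu-\beta)$. The initial condition of Theorem~\ref{th:gen} holds with $z=1$. Raise the last display to the power $\alpha-1=2\beta/(\mu-\beta)\asymp\beta$. As $\beta^{-\beta}$ is bounded, we obtain $e^{2\beta L_0}\asymp N^{\alpha-1}$. Hence
\begin{equation}\label{scale}
1/\lambda'(L_0)\asymp N^{\alpha-1}(\alpha-1+1/\log N)^{-3}.
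\end{equation}

\emph{The case $\ba>1$.} Take $L_t\equiv L_0$ and set
\[
t_N(s)=s/R(L_0),\qquad K_N=K(L_0).
\]
By Lemma~\ref{lem:dL}, $(\log\lambda')'=-2\beta+\vep_L$, so $\delta(L_0)/\lambda'(L_0)\to1/(2\bb)$. If $\ba<2$, then \eqref{B} holds with $d=1/(2\bb)$, and $\Psi_d(q)=b_0q^{\ba}/(2\bb)$. If $\ba\ge2$, then $\lambda'=o(\Sigma)$, as seen in Step 3 of the proof of Proposition~\ref{prop}. So \eqref{B} holds with $d=0$, and $\Psi_d(q)=q^2$. Theorem~\ref{th:gen} gives the convergence.

Since $b$ is bounded away from $0$, Lemma~\ref{lem:omega} yields
\[
K_N/N=e^\mu g(1)\,n^{-1}\!\int_0^{L_0} e^{-\mu x}g(x)\,dx\asymp1 .
\]
If $\ba<2$, then $t_N(s)\asymp T_N$ by \eqref{scale}. If $\ba\ge2$, we use $3\beta-\mu=(\alpha-2)(\mu-\beta)$ to get
\[
\frac{\Sigma(L_0)}{\lambda'(L_0)}\asymp\int_0^{L_0}e^{(3\beta-\mu)y}dy\asymp\frac{N^{(\alpha-2)\vee0}}{|\alpha-2|+1/\log N}.
\]
Together with \eqref{scale}, this again gives $t_N(s)\asymp T_N$.

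\smallskip
\emph{The case $\ba=1$.} We have $\Phi'(L)\to1$ as $L,N\to\infty$. Define
\begin{equation}\label{ode}
\dot L_t=-\frac{\delta(L_t)}{\Phi'(L_t)},\qquad t_N=\mathcal C^{-1},\qquad K_N(s)=K(L_{t_N(s)}).
\end{equation}
For large fixed $A$ and large $N$, we have $\Phi'\in[1/2,2]$ on $[A,\infty)$, and $L_t$ decreases to $A$ in finite time. Up to that time,
\begin{equation}\label{clock}
\mathcal C'(t)=\lambda'(L_t)=\Phi'(L_t)\,\frac{d}{dt}\log\delta(L_t).
\end{equation}
By \eqref{orders}, $\delta(L_0)\to0$ while $\delta(A)$ stays bounded below. So for fixed $s$ and large $N$, the clock reaches $s$ before $L_t$ reaches $A$. As $A$ is arbitrary, \eqref{B} holds on $[0,t_N(s)]$ with $d=0$. Theorem~\ref{th:gen} now gives the convergence of the population and of the genealogy.

By \eqref{clock}, $\delta(L_t)\le e^{2s}\delta(L_0)$ on $[0,t_N(s)]$. The factors $\beta+1/L_t$ and $e^{-2\beta L_t}$ in \eqref{orders} are both nondecreasing in $t$, so each changes by a bounded factor. Hence $\lambda'(L_t)\asymp\lambda'(L_0)$, and $t_N(s)\asymp T_N$ by \eqref{scale}. \qed

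\subsection{Proof of Corollary \ref{cor:step}}

For $W=(\rho-1)\mathbf 1_{[0,1]}$, we have $g=\sinh(\sqrt{2\lambda}\,y)/\sqrt{2\lambda}$ on $[1,L]$, and $g$ is a multiple of $\sin(\sqrt{\rho-1-2\lambda}\,x)$ on $[0,1]$. Matching logarithmic derivatives at $1$ gives the eigenvalue equation of \cite{T}, in the form
\begin{equation}\label{eig}
\mathcal E\big(2\lambda(L-1)^2\big)=-(L-1)\,\mathcal E(1+2\lambda-\rho).
\end{equation}
Note that $\mathcal E(1-\rho_1)=0$ and $\mathcal E'(1-\rho_1)=1/2$.

\smallskip
(i) By \eqref{orders}, $(\beta-b)L\to0$. Hence $e^{-\beta L}g(x)$ converges pointwise to a positive function, and it is dominated by $Ce^{-\beta x}$. It follows that
\[
e^{-2\beta L}n(L),\qquad e^{-(\mu-\beta)L}K(L),\qquad e^{(\mu-\beta)L}h_L(1)
\]
have limits in $(0,\infty)$. So do $K(L_0)/N$ and $N^{\alpha-1}\lambda'(L_0)$.

If $\alpha>2$, dominated convergence shows that $e^{-(3\beta-\mu)L}n\Sigma=\int re^{\mu x}(e^{-\beta L}g)^3$ has a limit in $(0,\infty)$, and then so does $N\Sigma(L_0)$. If $\alpha=2$, then $n\Sigma\sim L/(16\beta^3)$, and $N\Sigma(L_0)/\log N$ has a limit in $(0,\infty)$. In each case we apply Theorem~\ref{th:gen} with the constant barrier $L_0$.

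\smallskip
(ii) For $\rho>\rho_1$, letting $L\to\infty$ in \eqref{eig} gives $\beta=-\mathcal E(1+\beta^2-\rho)$. So $\beta\sim(\rho-\rho_1)/2$ as $\rho\downarrow\rho_1$, and $\beta\log N\to\vartheta\vee0$.

Suppose that $L/\log N\to\xi>0$. Then $\lambda=O(L^{-2})$, so the right-hand side of \eqref{eig} tends to $\vartheta\xi$. Therefore
\[
(\log N)^2\,\delta(\xi\log N)\to\Delta(\vartheta\xi)/\xi^2,\qquad\text{locally uniformly in }\xi>0 .
\]
We have $L_0\sim\log N$. Separating variables in \eqref{ode} gives $L_{t(\log N)^3}/\log N\to\xi(t)$ for $t<t_\vartheta$. By \eqref{clock}, $\mathcal C(t(\log N)^3)\to\log(\xi'(t)/\xi'(0))$. Since $bL$ is bounded, Lemma~\ref{lem:omega} gives $\log K(L)=\mu L+O(\log L)$. The result is Theorem~\ref{th:gen} with $\tilde K_N(t)=K(L_{t(\log N)^3})$. \qed

\section{The case $\alpha=1$: the conjecture on the pulled regime}\label{sec:pulled}

\subsection{The drift $\mu=1$: proof of Theorem \ref{th:conj}(i)}

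The argument applies to any fixed $W$ that satisfies \eqref{H} and has $\beta=0$. Let $\tau_i=t_i(\log N)^3$. For $\theta>0$, let $\eta=1-e^{-\theta/N}$ and $u^\theta(t)=S_t\eta$. We claim that, for every $\theta>0$ and all large $N$,
\begin{equation}\label{dom}
u^1(\tau_2,x)\le2u^\theta(\tau_1,x)\qquad\text{for all }x>0 .
\end{equation}

This implies the result. Indeed, for numbers $a_i\in[0,1]$, the function $c\mapsto1-\prod_i(1-ca_i)$ is concave on $[0,1]$ and vanishes at $0$. So \eqref{dom} gives, for every initial configuration,
\[
\E\big[1-e^{-N_{\tau_2}/N}\big]\le2\,\E\big[1-e^{-\theta N_{\tau_1}/N}\big].
\]
We then let $N\to\infty$ and $\theta\to0$, and use the tightness of $N_{\tau_1}/N$.

To prove \eqref{dom}, choose $L\sim\log N$ with $K(L)=N$. The constant $\eta$ is then $(L,\theta)$-admissible, and $\av\eta_L\to\theta$. Let $\dot\ell=\delta(\ell)/\Phi'(\ell)$ with $\ell(0)=L$, and put $\ell_i=\ell(\tau_i)$. The time reversal of $\ell$ is a barrier with $d=0$. By \eqref{orders}, $\ell\asymp L$ on $[0,\tau_2]$ and $\ell_2-\ell_1\ge cL$. The integrals $\int_0^{\tau_i}\lambda'(\ell)$ stay in a compact subset of $(0,\infty)$. Arguing along subsequences, we may assume that they converge, say to $s_1$ and $s_2$. Proposition~\ref{prop} then applies. Let $q=U_{s_1}(\theta)>0$, fix a large $A$, and consider three regions.

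\smallskip
\emph{The region $x\le\ell_1-A$.} By Lemma~\ref{lem:dL} and Corollary~\ref{cor:est}(iv), $\partial_{L'}\log h_{L'}(x)\le-1/2$ for $L'\ge\ell_1$. By Proposition~\ref{prop}(a),
\[
u^1(\tau_2,x)\le Ch_{\ell_2}(x)\le Ce^{-cL}h_{\ell_1}(x).
\]
By Proposition~\ref{prop}(b), $u^\theta(\tau_1,x)\ge\frac q2h_{\ell_1}(x)$.

\smallskip
\emph{The region $|x-\ell_1|\le A$.} Here $u^1(\tau_2,x)\le Ch_{\ell_2}(x)\to0$ uniformly. By Proposition~\ref{prop}(c), $u^\theta(\tau_1,x)$ is bounded away from $0$.

\smallskip
\emph{The region $x\ge\ell_1+A$.} It suffices to show that $u^\theta(\tau_1,x)\ge1/2$. We may assume that $\phi_q(-A)>1/2$. Let $\tau_0=\tau_1-L^2$. The clock varies by $o(1)$ on $[\tau_0,\tau_1]$. So Proposition~\ref{prop}(c), applied to arbitrary sequences of times in this interval, gives for large $N$
\[
u^\theta(t,\ell(t)+A)\ge1/2\qquad\text{for all }t\in[\tau_0,\tau_1].
\]
The probability $\P_x(N_t>0)$ is nondecreasing in $x$, as one sees by following a line of descent until it reaches the lower starting point. Hence, for $x\ge x':=\ell(\tau_0)+A$,
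\[
u^\theta(\tau_0,x)\ge\eta\,\P_x(N_{\tau_0}>0)\ge\eta\,\P_{x'}(N_{\tau_0}>0)\ge\eta\,u^\theta(\tau_0,x')\ge\eta/2 .
\]
Since $r\ge1/2$, the function $\frac12\big(1\wedge\eta e^{(t-\tau_0)/4}\big)$ is a subsolution of the equation in \eqref{mck}. By comparison, it lies below $u^\theta$ on $\{\tau_0\le t\le\tau_1,\ x\ge\ell(t)+A\}$. It equals $1/2$ at time $\tau_1$, because $\log(1/\eta)=O(L)$. This proves \eqref{dom}. \qed

\subsection{The corrected drift: proof of Theorem \ref{th:conj}(ii)}

Write $2\lambda(L)(L-1)^2=-\zeta^2$, so that the left-hand side of \eqref{eig} is $\zeta\cot\zeta$. If $\rho<\rho_1$, then $\mathcal E(1-\rho)>0$, and \eqref{eig} gives $L(\pi-\zeta)\to\pi/\mathcal E(1-\rho)$. If $\rho=\rho_1$, the right-hand side of \eqref{eig} is equivalent to $\zeta^2/(2L)$, and $L(\pi/2-\zeta)\to\pi/4$. In both cases, the explicit form of $g$ provides constants $c_1\in\R$ and $c_2>0$ such that
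\[
\lambda(L)=-\frac{\chi^2}{2L^2}+\frac{c_1+o(1)}{L^3},\qquad n(L)\sim\frac{L^3}{2\chi^2},\qquad g(1)=\frac{(L-1)\sin\zeta}{\zeta}\sim c_2L^{3-j}.
\]

Take the constant barrier $L=\log N+j\log\log N$, for which $\mu^2=1-\chi^2/L^2$. Then $\lambda'(L)=1/(2n)\sim\chi^2(\log N)^{-3}$, and \eqref{B} holds with $d=-c_1/\chi^2$. In particular, $\mathcal C(t(\log N)^3)\to\chi^2t$.

The ratio $g(x)/g(1)$ converges pointwise. It is at most $C(1+x)$, by Lemma~\ref{lem:omega} for $x\le1$ and by the concavity of $g$ for $x\ge1$. Since $e^{\mu L}\sim N(\log N)^j$, there are $c_3,c_4>0$ such that
\[
K(L)=\frac{e^{\mu L}}{n}\int_0^Le^{-\mu x}g(x)\,dx\sim c_3N,\qquad h_L(1)\sim\frac{c_4}{N(\log N)^{2j-3}} .
\]
Theorem~\ref{th:gen} applies with $z=c_4$, and gives the statement on the genealogy. With $\sigma=1/(c_3c_4)$, it also shows that $\sigma N_{t(\log N)^3}/N$ converges to $\Xi(\chi^2t)/c_4$. This is a CSBP started from $1$, and its mechanism $\chi^2c_4\Psi_d(q/c_4)$ has the required form. \qed

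\begin{thebibliography}{99}

\bibitem{AF} D.~Aldous and J.~A.~Fill. \emph{Reversible Markov Chains and Random Walks on Graphs}. Unfinished monograph, 2002.

\bibitem{AHR} J.~An, C.~Henderson and L.~Ryzhik. Pushed, pulled and pushmi-pullyu fronts of the Burgers-FKPP equation. \emph{J. Eur. Math. Soc.} 27 (2025), 2073--2154.

\bibitem{BBS} J.~Berestycki, N.~Berestycki and J.~Schweinsberg. The genealogy of branching Brownian motion with absorption. \emph{Ann. Probab.} 41 (2013), 527--618.

\bibitem{BHK} G.~Birzu, O.~Hallatschek and K.~S.~Korolev. Fluctuations uncover a distinct class of traveling waves. \emph{Proc. Natl. Acad. Sci. USA} 115 (2018), E3645--E3654.

\bibitem{BS} E.~Bolthausen and A.-S.~Sznitman. On Ruelle's probability cascades and an abstract cavity method. \emph{Comm. Math. Phys.} 197 (1998), 247--276.

\bibitem{BD} \'E.~Brunet and B.~Derrida. The flux of particles in a one-dimensional Fleming--Viot process. arXiv:2601.16029.

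\bibitem{D} B.~Derrida. Cross-overs of Bramson's shift at the transition between pulled and pushed fronts. \emph{J. Stat. Phys.} (2023). arXiv:2211.07537.

\bibitem{DS} B.~Derrida and D.~Simon. The survival probability of a branching random walk in presence of an absorbing wall. \emph{Europhys. Lett.} 78 (2007), 60006.

\bibitem{EFHP} A.~Etheridge, R.~Forien, T.~Hughes and S.~Penington. Fluctuations for fully pushed stochastic fronts. arXiv:2604.00128.

\bibitem{FST} F.~Foutel-Rodier, E.~Schertzer and J.~Tourniaire. Convergence of spatial branching processes to $\alpha$-stable CSBPs: genealogy of semi-pushed fronts. arXiv:2402.05096.

\bibitem{Har} S.~C.~Harris. Travelling-waves for the FKPP equation via probabilistic arguments. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 129 (1999), 503--517.

\bibitem{Joh} S.~G.~G.~Johnston. The genealogy of Galton--Watson trees. \emph{Electron. J. Probab.} 24 (2019).

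\bibitem{K} H.~Kesten. Branching Brownian motion with absorption. \emph{Stochastic Process. Appl.} 7 (1978), 9--47.

\bibitem{Lam} A.~Lambert. The coalescent of a sample from a binary branching process. \emph{Theor. Popul. Biol.} 122 (2018), 30--35.

\bibitem{MS} P.~Maillard and J.~Schweinsberg. Yaglom-type limit theorems for branching Brownian motion with absorption. \emph{Ann. H. Lebesgue} 5 (2022). arXiv:2010.16133.

\bibitem{McK} H.~P.~McKean. Application of Brownian motion to the equation of Kolmogorov--Petrovskii--Piskunov. \emph{Comm. Pure Appl. Math.} 28 (1975), 323--331.

\bibitem{Nev} J.~Neveu. Multiplicative martingales for spatial branching processes. In \emph{Seminar on Stochastic Processes, 1987}, Birkh\"auser, 1988, 223--242.

\bibitem{Pit} J.~Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27 (1999), 1870--1902.

\bibitem{ST} E.~Schertzer and J.~Tourniaire. Spectral analysis and $k$-spine decomposition of inhomogeneous branching Brownian motions. Genealogies in fully pushed fronts. arXiv:2301.01697.

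\bibitem{T} J.~Tourniaire. A branching particle system as a model of semipushed fronts. arXiv:2111.00096.

\end{thebibliography}

\end{document}
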